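\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\hR}{\hat{R}}
\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\op}{\mathrm{op}}
\newcommand{\md}{\mbox{\rm -mod}}
\newcommand{\cell}{\mbox{\rm -cell-}}
\newcommand{\ilim}{\operatorname{lim}}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}
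\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}

\begin{document}
\title{Modules over infinite diagrams of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenlees and Shipley proved that changing the shape of a diagram of model categories gives a Quillen equivalence of suitable cellularizations when the cells are small. In particular, for a diagram of ring spectra on a finite poset, modules over the homotopy inverse limit are modelled by a cellularization of modules over the diagram.

We replace these finiteness hypotheses by necessary and sufficient conditions. The inverse limit theorem holds for all diagrams of a given shape exactly when the shape is of type FP. For any other shape there is a diagram for which the two homotopy categories are not even abstractly equivalent. For an individual diagram with fewer than $\aleph_\omega$ arrows, the comparison is a Quillen equivalence exactly when the finite partial limits converge up to phantom maps, and the bound $\aleph_\omega$ is sharp. Both results have counterparts for changes of shape.
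\end{abstract}

\maketitle

\section{Introduction}

A diagram $R$ of ring spectra on a small category $\bfD$ has a homotopy inverse limit $\hR$, and one would like to recover $\hR$-modules from modules over the diagram. When $\bfD$ is a finite poset, Greenlees and Shipley \cite[4.1]{GS} do this by means of a Quillen equivalence
\begin{equation}\label{eq:main}
\hR\md\ \simeq_Q\ R\cell R\md .
\end{equation}
This is the basic instance of their change of diagram theorems \cite[5.3, 5.4]{GS}, in which all the cells and their images are required to be small. Our purpose is to find the exact range of these results.

We show that (\ref{eq:main}) holds for every $R$ if and only if the constant functor $\Z$ on $\bfD$ has a finite resolution by finitely generated projectives (Theorem \ref{thm:shape}). On any $\bfD$ with fewer than $\aleph_\omega$ morphisms, we show that extension of scalars gives (\ref{eq:main}) for a particular $R$ if and only if the errors in the finite approximations to $\hR$ have eventually phantom transition maps (Theorem \ref{thm:phantom}). This criterion is always sufficient, but it fails to be necessary for a diagram of Boolean rings on a poset of cardinality $\aleph_\omega$ (Example \ref{ex:boolean}). The corresponding statements for a change of diagram, with cells that need not be small, are Theorems \ref{thm:change} and \ref{thm:changeshape}. No set theoretic assumptions beyond ZFC are made.

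\subsection{Motivation}
Towers, cosimplicial rings and group actions all lie outside the scope of \cite[4.1]{GS}. The model structures are no obstacle. Barwick \cite{Bar} constructs them for every shape in the combinatorial case, and Balzin \cite{Bal} and Harpaz \cite{Ha} compare them with lax limits of $\infty$-categories. The obstacle is that the cell $R$ need no longer be small, so that the Cellularization Principle \cite{GScell} does not apply. Indeed, extension of scalars to the tower $\Z/p^n$ annihilates the $\Z_p$-module $\mathbb{Q}_p$. Comparisons of this kind have been made for particular shapes, such as punctured cubes \cite{BG} and towers \cite{GR}.

Our sufficient conditions have clear antecedents. L\"uck, Reich and Varisco \cite{LRV} use finiteness properties of the shape to commute homotopy limits with smash products, and Lemma \ref{lem:FP} is a form of the familiar homological criteria for finiteness \cite{Br}. Pro-constant towers are central to Mathew's theory of descent \cite{Ma}, and a phantom version of them appears in \cite{Bh}. The main work here lies in the converses.

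For countable shapes, the converse in Theorem \ref{thm:phantom} can be deduced from Emmanouil's theorem \cite{Em} that a tower of abelian groups is Mittag-Leffler if a countably infinite sum of copies of it has trivial $\ilim^1$. Analogues of his theorem in cofinality $\aleph_n$ are studied in \cite{ML}, and related arguments for modules of finite projective dimension occur in \cite{ST}. We claim no priority for statements about abelian groups alone. We need a statement about unbounded spectra, where higher limits of different homotopy groups might cancel one another. We prevent this by enlarging the indexing set by a factor $\omega_0\times\cdots\times\omega_n$, which moves all the higher limits into a single degree. Similar products were used by Wiegand and by Aoki to produce higher cohomology of locally profinite sets; see \cite{Ao}.

\subsection{Organization}
Section \ref{sec:setting} fixes the setting. Section \ref{sec:lim} proves the result on inverse systems of spectra and does not involve model categories. In Section \ref{sec:inverse} we treat inverse limits of rings, first for a single diagram and then for all diagrams of a given shape. Section \ref{sec:adjoints} treats changes of shape and ends by returning to inverse limits. Appendix \ref{app:cell} records what we use about cellularization.

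\section{Diagrams of model categories}\label{sec:setting}

\subsection{Conventions}
Our model categories of modules and diagrams are stable, right proper and combinatorial. Spectra are symmetric spectra of simplicial sets, ring spectra are associative, and modules are left modules unless we say otherwise. An ordinary ring $A$ is regarded as the ring spectrum $HA$. Except when we are speaking of Quillen pairs, all functors are derived. Homotopy limits, homotopy colimits and mapping spectra may be formed in the underlying stable $\infty$-categories.

We write $\bigoplus$ for coproducts, and $X^{(J)}$ for the sum of copies of $X$ indexed by a set $J$. An ordinal is the set of smaller ordinals. An object $C$ of a triangulated category is {\em small} if $[C,-]$ preserves sums. A set $\cK$ of objects is {\em stable} if it is closed under $\Sigma^{\pm1}$ up to equivalence, and $\Loc(\cK)$ is the localizing subcategory it generates. Cellularization at one object means cellularization at all its suspensions and desuspensions.

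\subsection{Model structures}
Let $\cM$ be a diagram of model categories and left Quillen functors $a_*$ on a small category $\bfE$. As in \cite{GS}, an object of $\cM\md$ consists of objects $X(s)$ of $\cM(s)$ together with compatible maps $a_*X(s)\to X(t)$ for $a:s\to t$. By \cite[2.28, 2.30]{Bar}, this category has combinatorial diagram-projective and diagram-injective model structures. The weak equivalences are objectwise in both, as are the fibrations in the first and the cofibrations in the second. Injective fibrations are in particular objectwise fibrations, and so both structures inherit right properness and stability. A diagram $R$ of ring spectra gives the example $\cM(s)=R(s)\md$, and then we write $R\md$.

\subsection{Change of diagrams}
A functor $u:\bfD\to\bfE$ gives a restriction functor $u^*:\cM\md\to u^*\cM\md$. It preserves limits and colimits, so it has a left adjoint $u_!$ and a right adjoint $u_*$. (In \cite{GS} the two subscripts are used the other way round.) The functor $u^*$ is right Quillen for the projective structures and left Quillen for the injective structures. Thus we have adjunctions $u_!\dashv u^*\dashv u_*$ on homotopy categories.

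\section{Inverse systems of spectra}\label{sec:lim}

In this section we show that, below $\aleph_\omega$, the vanishing of a homotopy limit can only survive the formation of sums if the homotopy groups die at definite stages. An inverse system $M$ of abelian groups on a directed set $P$ is {\em pro-zero} if for each $p$ there is a $q\geq p$ for which $M_q\to M_p$ is zero.

\begin{thm}\label{thm:lim}
Let $X$ be an inverse system of spectra on a directed set $P$.

(i) If $\pi_tX$ is pro-zero for each $t$, then $\holim_P X\simeq 0$.

(ii) If $|P|\leq\aleph_n$ with $0\leq n<\omega$, and $\holim_P X^{(\omega_n)}\simeq0$, then $\pi_tX$ is pro-zero for each $t$.
\end{thm}

We use three standard facts. The condition $|P|\leq\aleph_{-1}$ is to mean that $P$ is finite.
\begin{itemize}
\item Goblot's theorem \cite{Go}: if $P$ is directed and $|P|\leq\aleph_n$, then $\ilim^s_P=0$ for $s>n+1$.
\item The spectral sequence for a product: $\ilim_P^s\ilim_Q^tM\Rightarrow\ilim_{P\times Q}^{s+t}M$.
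\item The Bousfield--Kan spectral sequence $\ilim^s\pi_tX\Rightarrow\pi_{t-s}\holim X$ for a diagram of spectra on any small category \cite{BK}. It converges conditionally. If $E_2^{s,*}=0$ for $s>d$, it therefore converges strongly, with a filtration of length at most $d+1$ \cite[7.1]{Bo}.
\end{itemize}

\subsection{An exact functor}
For a directed set $Q$ and an abelian group or spectrum $A$, define an inverse system $T_QA$ on $Q$ by
\[ (T_QA)_x=\bigoplus_{y\geq x}A, \]
with inclusions as transition maps. Give $\Omega_n=\omega_0\times\cdots\times\omega_n$ the product order, and let $\Omega_{-1}$ be a point. For an abelian group $A$ put
\[ E_n(A)=\ilim^{n+1}T_{\Omega_n}A . \]
Thus $E_{-1}(A)=A$ and $E_0(A)=\prod_\omega A/\bigoplus_\omega A$.

\begin{lemma}\label{lem:E}
Let $n\geq-1$.

(i) We have $\ilim^sT_{\Omega_n}A=0$ for $s\neq n+1$. Hence $E_n$ is exact.

(ii) Suppose $n\geq0$ and put $\kappa=\omega_n$. Each element of $E_{n-1}(A^{(\kappa)})$ lies in the summand $E_{n-1}(A^{(\beta)})$ for some $\beta<\kappa$. There is a natural exact sequence
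\[ 0\lra E_{n-1}(A^{(\kappa)})\lra\ilim_{\beta<\kappa}E_{n-1}(A^{(\beta)})\lra E_n(A)\lra0, \]
where the limit is taken along the projections.

(iii) If $M$ is an inverse system on a directed set $P$ with $|P|\leq\aleph_n$, then $\ilim_P^sE_n(M_p)=0$ for $s>0$.
\end{lemma}

\begin{proof}
We prove (i) and (ii) by induction, the case $n=-1$ being clear. Let $n\geq0$ and $E=E_{n-1}$. The standard cochain complex for derived limits over $\Omega_{n-1}$ consists of products with fewer than $\kappa$ factors. Since $\kappa$ is regular, a cochain with values in $T_{\Omega_{n-1}}(A^{(\kappa)})$ involves only coordinates below some $\beta<\kappa$. This gives the first assertion of (ii).

Write $\Omega_n=\Omega_{n-1}\times\kappa$. The spectral sequence for the product and the inductive hypothesis give
\[ \ilim^sT_{\Omega_n}A\cong\ilim^{s-n}_{\beta<\kappa}E(A^{([\beta,\kappa))}). \]
The groups $E(A^{([\beta,\kappa))})$ are summands of $E(A^{(\kappa)})$, and we have just seen that their intersection is zero. So the displayed group vanishes for $s\leq n$. It vanishes for $s>n+1$ by Goblot's theorem, which proves (i). For the sequence in (ii), take limits in
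\[ 0\lra E(A^{([\beta,\kappa))})\lra E(A^{(\kappa)})\lra E(A^{(\beta)})\lra0, \]
noting that a constant system on a directed set has no higher limits.

Finally, (i) identifies $\ilim^s_PE_n(M_p)$ with a derived limit of degree $s+n+1$ over $P\times\Omega_n$. Part (iii) now follows from Goblot's theorem.
\end{proof}

By exactness, we may regard $E_n(H)$ as a subgroup of $E_n(G)$ whenever $H\subseteq G$, and $E_n$ preserves finite intersections of subgroups.

\begin{lemma}\label{lem:cosets}
Let $H_i\subseteq G$ be subgroups and let $y_i\in E_n(G)$, for $i$ in a set of cardinality at most $\aleph_n$. If every finite collection of the cosets $y_i+E_n(H_i)$ has a common element, then all of them have a common element.
\end{lemma}

\begin{proof}
For a finite set $F$ of indices put $H_F=\bigcap_{i\in F}H_i$. The cosets indexed by $F$ intersect in a coset of $E_n(H_F)$, and these intersections define an element of $\ilim_FE_n(G)/E_n(H_F)$. It lifts to $E_n(G)$, because $\ilim^1_FE_n(H_F)=0$ by Lemma \ref{lem:E}(iii).
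\end{proof}

\begin{lemma}\label{lem:nonzero}
Let $P$ be directed with $|P|\leq\aleph_n$. For $p\in P$ let $G_p\subseteq G$ be a non-zero subgroup, with $G_q\subseteq G_p$ for $q\geq p$. Then $\bigcap_pE_n(G_p)\neq0$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=-1$ then $P$ has a largest element and the result is clear. Let $n\geq0$, $\kappa=\omega_n$ and $E=E_{n-1}$. Write $P$ as an increasing union of non-empty directed subsets $P_\alpha$, for $\alpha<\kappa$, each of cardinality less than $\kappa$. By induction we may choose
\[ 0\neq w_\alpha\in\bigcap_{p\in P_\alpha}E(G_p). \]
We construct elements $y_\beta\in E(G^{(\beta)})$ for $\beta<\kappa$ so that
\begin{itemize}
\item[(a)] $y_\beta$ projects to $y_\gamma$ for all $\gamma<\beta$, and
\item[(b)] $y_\beta\in E(G^{(\alpha)}\oplus G_p^{([\alpha,\beta))})$ for all $\alpha<\beta$ and $p\in P_\alpha$.
\end{itemize}
Take $y_0=0$ and $y_{\beta+1}=(y_\beta,w_\beta)$. The successor step preserves (b) because $P_\alpha\subseteq P_\beta$ for $\alpha\leq\beta$. If $\beta$ is a limit ordinal then $n\geq1$, and (a) and (b) ask that $y_\beta$ lie in a family of at most $\aleph_{n-1}$ cosets of the kind in Lemma \ref{lem:cosets}. For $\gamma<\beta$, the extension of $y_\gamma$ by zero satisfies all the conditions (b), and it satisfies the conditions (a) with index at most $\gamma$. Thus any finitely many conditions can be met, and Lemma \ref{lem:cosets} provides $y_\beta$.

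By (a) we have an element $y$ of $\ilim_\beta E(G^{(\beta)})$. Its $\alpha$th coordinate is $w_\alpha\neq0$ for every $\alpha<\kappa$. By Lemma \ref{lem:E}(ii) it does not come from $E(G^{(\kappa)})$, so its class in $E_n(G)$ is non-zero.

Given $p$, choose $\alpha$ with $p\in P_\alpha$. Subtract from $y$ the image of $y_\alpha\in E(G^{(\alpha)})\subseteq E(G^{(\kappa)})$. This does not change the class of $y$, and by (a) and (b) the difference lies in $\ilim_\beta E(G_p^{(\beta)})$. By naturality, the class of $y$ lies in $E_n(G_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lim}]
All derived limits of a pro-zero system vanish, so (i) follows from the Bousfield--Kan spectral sequence.

For (ii), consider the system $Y_{p,x}=(T_{\Omega_n}X_p)_x$ on $P\times\Omega_n$. For fixed $x$ it is a sum of $\aleph_n$ copies of $X$. Taking the limit over $P$ first, we find that $\holim Y\simeq0$. On the other hand, Lemma \ref{lem:E}(i) and (iii) give
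\[ \ilim^s_{P\times\Omega_n}\pi_tY\cong
\begin{cases}\ilim_PE_n(\pi_tX_p)&\text{if } s=n+1,\\ 0&\text{otherwise.}\end{cases} \]
The Bousfield--Kan spectral sequence for $Y$ thus has no differentials, and so $\ilim_PE_n(\pi_tX_p)=0$ for all $t$.

Fix $t$ and $p_0$, and replace $P$ by the cofinal set of elements $p\geq p_0$. Let $G_p$ be the image of $\pi_tX_p$ in $G=\pi_tX_{p_0}$. The functor $M\mapsto\ilim_PE_n(M_p)$ is exact by Lemma \ref{lem:E}(i) and (iii). Hence $\bigcap_pE_n(G_p)=\ilim_PE_n(G_p)$ is a quotient of the zero group. By Lemma \ref{lem:nonzero}, some $G_p$ is zero.
\end{proof}

\subsection{The cardinal $\aleph_\omega$}
Let $\Omega$ be the set of sequences $(x_0,x_1,\ldots)$ with $x_i<\omega_i$ and almost all $x_i=0$, with the product order. It is directed and has cardinality $\aleph_\omega$. The transition maps of $T_\Omega W$ are split monomorphisms, so the following result shows that Theorem \ref{thm:lim}(ii) fails on $\Omega$, however many copies of $X$ we take.

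\begin{prop}\label{prop:Omega}
For every spectrum $W$ we have $\holim T_\Omega W\simeq0$.
\end{prop}

\begin{proof}
For each $n$ we may write $\Omega=Q\times\Omega_n$, and then $T_\Omega A=T_{\Omega_n}T_QA$. Lemma \ref{lem:E}(i) and the spectral sequence for the product show that $\ilim^sT_\Omega A=0$ for $s\leq n$ and every abelian group $A$. Since $n$ is arbitrary, the Bousfield--Kan spectral sequence for $T_\Omega W$ has $E_2=0$.
\end{proof}

\section{Inverse limits of rings}\label{sec:inverse}

Let $R$ be a diagram of ring spectra on a small category $\bfD$. As in \cite[Section 4]{GS}, an objectwise weak equivalence of diagrams of rings induces a Quillen equivalence of module categories, and hence of their cellularizations. We may therefore suppose that $R$ is fibrant in the injective model structure on diagrams of ring spectra, so that its inverse limit $\hR$ is the homotopy inverse limit.

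Extension of scalars is left Quillen for the diagram-injective structure and takes the generator $\hR$ to $R$. By Lemma \ref{lem:cell} it gives a left Quillen functor
\[ R\sm_{\hR}(-):\hR\md\lra R\cell R\md . \]
We call $R$ {\em convergent} if this is a Quillen equivalence. By the same lemma, $R$ is convergent if and only if the unit
\[ \eta_N:N\lra\holim_{s\in\bfD}R(s)\sm_{\hR}N \]
is an equivalence for every $\hR$-module $N$.

\subsection{A single diagram}
For a finite simplicial subset $K$ of the nerve of $\bfD$, let $R_K$ be the homotopy limit of $R$ over $K$, formed in right $\hR$-modules. Let $I_K$ be the fibre of $\hR\to R_K$. These modules form an inverse system on the directed set of all such $K$.

A map $f$ of right $\hR$-modules is {\em phantom} if $[C,f]=0$ for every small $C$. By duality, this says that $\pi_0(f\sm_{\hR}N)=0$ for every small left module $N$. Every module is a filtered homotopy colimit of small ones, so it is also equivalent to the vanishing of $\pi_*(f\sm_{\hR}N)$ for all $N$.

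\begin{thm}\label{thm:phantom}
Let $R$ be a diagram of ring spectra on a category $\bfD$ with fewer than $\aleph_\omega$ morphisms. The following are equivalent.
\begin{enumerate}
\item The diagram $R$ is convergent.
\item Each finite $K$ is contained in a finite $K'$ for which $I_{K'}\to I_K$ is phantom.
\end{enumerate}
The implication from (2) to (1) holds for every small category $\bfD$.
\end{thm}

\begin{proof}
The nerve is the directed union of the $K$, so a homotopy limit over $\bfD$ is the homotopy limit of the homotopy limits over the $K$ \cite[Section 4.2.3]{Lu}. Finite homotopy limits commute with $(-)\sm_{\hR}N$. Hence the fibre of $\eta_N$ is
\[ \holim_K\,(I_K\sm_{\hR}N). \]
If (2) holds, this is trivial by Theorem \ref{thm:lim}(i).

Conversely, suppose (1) holds and $\bfD$ has at most $\aleph_n$ morphisms, with $n\geq 0$. Then there are at most $\aleph_n$ choices of $K$. Let $N_0$ be the sum of a set of representatives of the small $\hR$-modules, and put $X_K=I_K\sm_{\hR}N_0$. Taking $N=N_0^{(\omega_n)}$ shows that $\holim X^{(\omega_n)}\simeq0$. By Theorem \ref{thm:lim}(ii) the system $\pi_0X$ is pro-zero, and this is (2).
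\end{proof}

If $\bfD=P^{\op}$ for a directed set $P$, let $I_p$ be the fibre of $\hR\to R(p)$. The fibre of $\eta_N$ is then also $\holim_p(I_p\sm_{\hR}N)$, so the same proof applies with the $I_p$ in place of the $I_K$. For ordinary rings the answer is particularly simple.

\begin{cor}\label{cor:discrete}
Let $R$ be an inverse system of ordinary rings on a directed set of cardinality less than $\aleph_\omega$, with ordinary inverse limit $A$. Then $R$ is convergent if and only if the kernels and the cokernels of the maps $A\to R(p)$ form pro-zero systems.
\end{cor}

\begin{proof}
We have $\pi_0\hR=A$. The kernel is $\pi_0I_p$ and the cokernel is a subgroup of $\pi_{-1}I_p$, so the condition is necessary. If it holds, then $R$ has no higher limits and $\hR\simeq HA$. The homotopy of $I_p$ then consists of the kernel in degree $0$ and the cokernel in degree $-1$. Among modules with homotopy in these two degrees, a composite of two maps which are zero on homotopy is null: the first factors through the connective cover of the middle term, and the second vanishes on that cover. So for each $p$ some $I_q\to I_p$ is null.
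\end{proof}

\begin{example}\label{ex:boolean}
Both results fail in cardinality $\aleph_\omega$. Let $\bfD=\Omega^{\op}$. The elements below a given element of $\Omega$ lie in some $\Omega_n$, so $\Omega$ is well founded and $\bfD$ is an inverse category. Thus $\bfD$ satisfies every hypothesis of \cite[4.1]{GS} except finiteness.

Let $A$ be the Boolean ring with $\mathbb{F}_2$-basis consisting of $1$ and orthogonal idempotents $e_y$ for $y\in\Omega$. Put
\[ J_x=\bigoplus_{y\geq x}e_yA,\qquad R(x)=A/J_x . \]
As a system of $A$-modules, $J$ is a retract of $T_\Omega A$. For any $HA$-module $N$, the system $HJ\sm_{HA}N$ is therefore a retract of $T_\Omega N$, and its homotopy limit is trivial by Proposition \ref{prop:Omega}. Hence $N\simeq\holim_x HR(x)\sm_{HA}N$. The case $N=HA$ shows that $\hR\simeq HA$, and the general case then shows that $R$ is convergent.

However, every map $J_{x'}\to J_x$ is non-zero, so the condition of Corollary \ref{cor:discrete} fails. Now let $K'$ be a finite simplicial subset containing the vertex $x$, and let $x'$ be an upper bound for its vertices. Then $HJ_{x'}\to HJ_x$ factors through $I_{K'}\to I_{\{x\}}$. The latter map is therefore not phantom, and condition (2) of Theorem \ref{thm:phantom} fails too.
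\end{example}

\subsection{All diagrams of a given shape}
A functor $\bfD\to\mathrm{Ab}$ is {\em of type FP} if it has a resolution of finite length by summands of finite sums of the functors $\Z\bfD(s,-)$. The category $\bfD$ is of type FP if the constant functor $\Z$ is. There is no restriction on cardinality in the next result.

\begin{thm}\label{thm:shape}
For a small category $\bfD$ the following are equivalent.
\begin{enumerate}
\item The category $\bfD$ is of type FP.
\item Every diagram of ring spectra on $\bfD$ is convergent.
\item Every diagram of ordinary commutative rings on $\bfD$ is convergent.
\item For every diagram $R$ of ring spectra on $\bfD$, there is some equivalence of categories between the homotopy categories of $\hR\md$ and $R\cell R\md$.
\end{enumerate}
In particular, the conclusion of \cite[4.1]{GS} holds for all $R$ precisely when $\bfD$ is of type FP.
\end{thm}

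Categories with finite nerve and categories with an initial object are of type FP. So are the fundamental groups of finite aspherical complexes, and some groups which are not finitely presented \cite{BB}. Non-trivial finite groups, the tower $\omega^{\op}$ and the simplex category are not.

We need three lemmas. The first is stated in the generality required in Section \ref{sec:adjoints}. For a functor $S:\bfD\to\mathrm{Set}$ and a diagram $Y$ of spectra on $\bfD$, let $\Gamma_SY$ be the homotopy limit of $Y$ over the category of elements of $S$. If $S$ is constant at a point, this is $\holim_{\bfD}Y$.

\begin{lemma}\label{lem:FP}
The following are equivalent: (a) $\Z S$ is of type FP; (b) $\Gamma_S$ preserves sums; (c) $\Gamma_S$ preserves all sums of the form $\bigoplus_i\Sigma^{n_i}HM_i$, where $M_i:\bfD\to\mathrm{Ab}$.
\end{lemma}

\begin{proof}
By the bar resolution, the Bousfield--Kan spectral sequence takes the form
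\[ \Ext^s(\Z S,\pi_tY)\Rightarrow\pi_{t-s}\Gamma_SY . \]
If (a) holds, the functors $\Ext^s(\Z S,-)$ preserve sums and vanish for $s$ above a fixed bound. The map $\bigoplus_i\Gamma_SY_i\to\Gamma_S\bigoplus_iY_i$ is then an isomorphism on the $E_2$-terms of spectral sequences with finite filtrations. This gives (b), and (c) is a special case of (b).

Suppose (c) holds. Then each $\Ext^s(\Z S,-)$ preserves sums. If $\Z S$ had infinite projective dimension, we could choose $M_n$ with $\Ext^n(\Z S,M_n)\neq0$ for all $n\geq0$. The sum of the $\Sigma^nHM_n$ is also their product, so applying $\pi_0\Gamma_S$ would show that
\[ \bigoplus_n\Ext^n(\Z S,M_n)\lra\prod_n\Ext^n(\Z S,M_n) \]
is bijective, which is false. So the projective dimension is finite. The comparison argument above, applied to the hyper-Ext spectral sequence, now shows that $\Z S$ is small in the derived category of functors $\bfD\to\mathrm{Ab}$. Small objects there are perfect complexes \cite[5.3]{Ke}, so (a) holds.
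\end{proof}

To exclude an abstract equivalence we count endomorphisms of small objects. Let $B$ be a diagram of ring spectra on $\bfD$. For a set $J$, let $B[J]$ be the monoid ring over $B$ of the free commutative monoid on $J$. As a diagram of spectra it is a sum of copies of $B$ indexed by monomials, so it has $B^{(J)}$ as a retract. We write $h(Y)=\pi_0\holim_{\bfD}Y$.

\begin{lemma}\label{lem:many}
Suppose $h(B)^{(\mu)}\to h(B^{(\mu)})$ fails to be surjective for some cardinal $\mu$. Then there are arbitrarily large cardinals $\lambda$ with $|h(B[\lambda])|>\lambda$.
\end{lemma}

\begin{proof}
Take $\mu$ minimal, and choose $z\in h(B^{(\mu)})$ outside the image. The cardinal $\mu$ is infinite. Let $\nu$ be its cofinality, and choose an increasing cofinal sequence $(\mu_\xi)_{\xi<\nu}$ in $\mu$. For $\alpha<\mu$ let $\xi(\alpha)$ be the least $\xi$ with $\alpha<\mu_\xi$.

Let $\lambda>\mu$ be any strong limit cardinal of cofinality $\nu$. The set $\Lambda=\mu\times\lambda^{<\nu}$ has cardinality $\lambda$, whereas $\lambda^\nu>\lambda$ by K\"onig's theorem. Each $f:\nu\to\lambda$ gives an injection
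\[ j_f:\mu\lra\Lambda,\qquad j_f(\alpha)=(\alpha,f|_{\xi(\alpha)}), \]
and hence an element $z_f=(j_f)_*z$ of $h(B^{(\Lambda)})$. It suffices to show that these elements are distinct.

Suppose $f(\zeta)\neq g(\zeta)$. Then $V=\{\alpha: j_f(\alpha)=j_g(\alpha)\}$ is contained in $\mu_\zeta$, so $|V|<\mu$. Let $r:B^{(\Lambda)}\to B^{(\mu)}$ be the retraction of $j_f$ which is zero on the other summands. The composite $rj_g$ is the projection onto $B^{(V)}$. If $z_f=z_g$, then $z=r_*z_g$ comes from $h(B^{(V)})$, and hence from $h(B)^{(V)}$ by minimality of $\mu$. This contradicts the choice of $z$.
\end{proof}

\begin{lemma}\label{lem:few}
There is a cardinal $\theta$, depending only on $B$, with the following property. If $\lambda>\theta$ and $C$ is small in the subcategory $\Loc(B[\lambda])$ of the homotopy category of $B[\lambda]$-modules, then $|[C,C]|\leq\lambda$.
\end{lemma}

\begin{proof}
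Let $\kappa$ be an infinite cardinal bounding the number of morphisms of $\bfD$. The homotopy category of $B[J]$-modules is generated by the free modules on the objects of $\bfD$, which are small. Let $\cS_J$ be the smallest triangulated subcategory containing these generators and closed under sums of at most $\kappa$ objects. It is essentially small, and any map from one of its objects to a sum factors through a subsum with at most $\kappa$ terms. Choose $\theta\geq\kappa$ bounding $|[C',C']|$ for all $C'\in\cS_J$ with $|J|\leq\kappa$. This is possible because $B[J]$ depends only on $|J|$.

The bar resolution builds $B[\lambda]$ from at most $\kappa$ free cells, so $B[\lambda]\in\cS_\lambda$. By Neeman's form of Thomason's localization theorem \cite[4.4.9]{Ne}, $\cS_\lambda$ consists of the $\kappa^+$-compact modules, and the $\kappa^+$-compact objects of $\Loc(B[\lambda])$ are exactly those which lie in $\cS_\lambda$. In particular, $C\in\cS_\lambda$.

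We claim that each object of $\cS_\lambda$ is obtained by extension of scalars from $\cS_J$, for some $J\subseteq\lambda$ with $|J|\leq\kappa$. Such objects include the generators, and they are closed under $\Sigma^{\pm1}$ and under sums of at most $\kappa$ objects. To treat cofibres, consider a map between the extensions of $C'$ and $C''$, which we may take in the same $\cS_J$. Its adjoint is a map $C'\to\bigoplus_mC''$, where $m$ runs through the monomials in $\lambda\setminus J$. This involves at most $\kappa$ monomials. So the map, and hence its cofibre, is extended from $\cS_{J'}$ for some $J'\supseteq J$ with $|J'|\leq\kappa$. This proves the claim.

Write $C=B[\lambda]\sm_{B[J]}C'$ accordingly. As a $B[J]$-module, $C$ is $C'^{(\lambda)}$. Since $C$ is small in $\Loc(B[\lambda])$, the map $[C,C]^{(\lambda)}\to[C,C^{(\lambda)}]$ is bijective. By adjunction, so is $[C',C]^{(\lambda)}\to[C',C^{(\lambda)}]$, where maps are now taken over $B[J]$. The same then holds with the target $C$ replaced by its retract $C'$. Hence
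\[ [C,C]\cong[C',C'^{(\lambda)}]\cong[C',C']^{(\lambda)}, \]
which has at most $\lambda$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
If (1) holds, then $\holim_{\bfD}$ preserves sums by Lemma \ref{lem:FP}. The modules $N$ for which $\eta_N$ is an equivalence then form a localizing subcategory containing $\hR$, and (2) follows. Clearly (2) implies (3) and (4).

Suppose (3) holds. Given functors $M_i:\bfD\to\mathrm{Ab}$ and integers $n_i$, let $R$ be the Eilenberg--Mac~Lane diagram of the square-zero extension $\Z\oplus\bigoplus_iM_i$. Taking $N=\bigoplus_i\Sigma^{n_i}\hR$ shows that $\holim_{\bfD}$ preserves the sum $\bigoplus_i\Sigma^{n_i}R$. Each $HM_i$ is a retract of $R$ as a diagram of spectra, so $\holim_{\bfD}$ also preserves $\bigoplus_i\Sigma^{n_i}HM_i$. Lemma \ref{lem:FP} gives (1).

Finally, suppose (1) fails. By Lemma \ref{lem:FP} there are diagrams of spectra $W_i$ for which $\bigoplus_ih(W_i)\to h(\bigoplus_iW_i)$ is not bijective. The projections show that this map is injective, so it is not surjective. Let $B=\bS\vee\bigvee_iW_i$ be the square-zero extension of the sphere spectrum. Each $W_i$ is a retract of $B$, so Lemma \ref{lem:many} applies. Choose $\lambda$ as in that lemma and larger than the $\theta$ of Lemma \ref{lem:few}, and let $R=B[\lambda]$.

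The small $\hR$-module $\hR$ has endomorphism ring $h(R)$, which has more than $\lambda$ elements. No small object of $\Loc(R)$ has this many endomorphisms. An equivalence between additive categories is additive and preserves sums, so it preserves small objects. Thus (4) fails.
\end{proof}

\section{Adjunctions without smallness}\label{sec:adjoints}

We now consider an arbitrary functor $u:\bfD\to\bfE$ between small categories and a diagram $\cM$ of model categories on $\bfE$. As in \cite[Section 5]{GS} there are two cases, and only the second presents any difficulty.

\subsection{The left adjoint}
Here we use the diagram-projective structures. For formal reasons, the smallness hypotheses of \cite[5.3]{GS} can simply be omitted.

\begin{prop}\label{prop:left}
Let $\cX$ be a stable set of objects of $u^*\cM\md$ on which the unit $X\to u^*u_!X$ is an equivalence. Then $u_!$ induces a Quillen equivalence
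\[ \cX\cell u^*\cM\md\ \simeq_Q\ u_!\cX\cell\cM\md . \]
This applies to $\cX=u^*\cY$ whenever $\cY$ is a stable set on which the counit is an equivalence.
\end{prop}

\begin{proof}
Both $u_!$ and $u^*$ preserve sums, so the unit is an equivalence on all of $\Loc(\cX)$. Now apply Lemma \ref{lem:cell}. The last statement follows from a triangle identity.
\end{proof}

\subsection{The right adjoint}
Here we use the diagram-injective structures. For $X$ in $\cM\md$, define $\partial X$ by the cofibre sequence
\[ u_!u^*X\lra X\lra\partial X . \]
A {\em presentation} of $\partial X$ is an equivalence $\partial X\simeq\hocolim_{p\in P}C_p$, with $P$ directed and each $C_p$ small. Presentations always exist when the homotopy category is generated by small objects, as it is for modules over a diagram of rings.

\begin{thm}\label{thm:change}
Let $\cX$ be a stable set of objects of $\cM\md$. Suppose that for each $X\in\cX$ we are given a presentation of $\partial X$ with $|P|<\aleph_\omega$. The following are equivalent.
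\begin{enumerate}
\item The adjunction $(u^*,u_*)$ induces a Quillen equivalence
\[ \cX\cell\cM\md\ \simeq_Q\ u^*\cX\cell u^*\cM\md . \]
\item For each $X\in\cX$ and each index $p$ of its presentation, there is a $q\geq p$ such that $[C_q,Y]\to[C_p,Y]$ is zero for all $Y\in\Loc(\cX)$.
\end{enumerate}
The implication from (2) to (1) holds for presentations of any size.
\end{thm}

\begin{proof}
By Lemma \ref{lem:cell}, condition (1) says that
\[ [X,Y]\lra[u^*X,u^*Y]\cong[u_!u^*X,Y] \]
is bijective for $X\in\cX$ and $Y\in\Loc(\cX)$. Equivalently, it says that the spectrum
\[ \map(\partial X,Y)\simeq\holim_p\map(C_p,Y) \]
is trivial for all such $X$ and $Y$. This follows from (2) by Theorem \ref{thm:lim}(i).

Suppose that (1) holds but (2) fails for some $X$ and $p$, and let $|P|\leq\aleph_n$ with $n\geq0$. For each $q\geq p$ choose $Y_q\in\Loc(\cX)$ for which $[C_q,Y_q]\to[C_p,Y_q]$ is non-zero. Put $Y=\bigoplus_qY_q$ and $Z_r=\map(C_r,Y)$ for $r\in P$. Then $\pi_0Z$ is not pro-zero. Since the $C_r$ are small,
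\[ \holim_PZ^{(\omega_n)}\simeq\map(\partial X,Y^{(\omega_n)})\simeq0 . \]
This contradicts Theorem \ref{thm:lim}(ii).
\end{proof}

\begin{remark}
If $X$ and $u^*X$ are small, then so is $\partial X$, because $u_!$ preserves small objects. We may then take $P$ to be a point. Condition (2) need only be checked for $Y\in\cX$, and it holds if $Y\to u_*u^*Y$ is an equivalence for these $Y$. Thus, in our setting, \cite[5.4]{GS} is contained in the case where every $P$ has one element.
\end{remark}

For diagrams of rings we can also say exactly which inclusions allow the smallness hypotheses of \cite[5.4]{GS} to be omitted altogether. If $u$ is the inclusion of a full subcategory, the counit $u^*u_*Y\to Y$ is always an equivalence, so no hypothesis on the cells remains.

\begin{thm}\label{thm:changeshape}
Let $u:\bfD\to\bfE$ be the inclusion of a full subcategory. The following are equivalent.
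\begin{enumerate}
\item For every object $e$ of $\bfE$, the functor $\Z\bfE(e,u(-)):\bfD\to\mathrm{Ab}$ is of type FP.
\item For every diagram $R$ of ring spectra on $\bfE$ and every stable set $\cY$ of $u^*R$-modules, the adjunction $(u^*,u_*)$ induces a Quillen equivalence
\[ u_*\cY\cell R\md\ \simeq_Q\ \cY\cell u^*R\md . \]
\end{enumerate}
\end{thm}

\begin{proof}
The functor $R\sm(-)$ from diagrams of spectra to $R$-modules commutes with $u^*$. Passing to right adjoints, we see that $u_*$ may be computed on underlying diagrams of spectra. The usual formula for a homotopy right Kan extension then gives $(u_*Y)(e)\simeq\Gamma_SY$ with $S=\bfE(e,u(-))$.

If (1) holds, then $u_*$ preserves sums by Lemma \ref{lem:FP}. The unit of $(u^*,u_*)$ is an equivalence on $u_*\cY$, and hence on $\Loc(u_*\cY)$. Lemma \ref{lem:cell} gives (2).

Suppose (2) holds, and let $R$ be constant at $\bS$. Given diagrams of spectra $Y_i$ on $\bfD$, let $\cY$ consist of all suspensions and desuspensions of the $Y_i$ and of $\bigoplus_iY_i$. The map
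\[ \bigoplus_iu_*Y_i\lra u_*\bigoplus_iY_i \]
lies in $\Loc(u_*\cY)$, and $u^*$ takes it to an equivalence. By (2) it is an equivalence. Evaluating at $e$ shows that $\Gamma_S$ preserves sums, and Lemma \ref{lem:FP} gives (1).
\end{proof}

\subsection{Inverse limits revisited}
Following \cite[Section 5.3]{GS}, let $\bfE$ be obtained from $\bfD$ by adjoining an initial object $z$. Extend $R$ to a diagram $R_+$ with $R_+(z)=\hR$. Proposition \ref{prop:left}, applied to the inclusion of $z$, identifies $\hR\md$ with $R_+\cell R_+\md$. So $R$ is convergent exactly when condition (1) of Theorem \ref{thm:change} holds for the inclusion $u:\bfD\to\bfE$ and the cell $R_+$. For this inclusion, the functors in Theorem \ref{thm:changeshape}(1) are representable except when $e=z$, where we obtain the constant functor $\Z$. That condition therefore reduces to the one in Theorem \ref{thm:shape}.

This also shows that the bound in Theorem \ref{thm:change} is sharp. Take the convergent diagram $R$ of Example \ref{ex:boolean}, and let $L_s$ be the free $R_+$-module on the object $s$, so that $L_z=R_+$. The module $\hocolim_{x\in\Omega}L_x$ agrees with $R$ on $\bfD$ and vanishes at $z$, so it is $u_!R$. The cofibres $C_x$ of the maps $L_x\to L_z$ thus give a presentation of $\partial R_+$ indexed on $\Omega$. The system $[C_x,R_+]=J_x$ is not pro-zero, so condition (2) fails although condition (1) holds.

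\appendix
\section{Cellularization}\label{app:cell}

Let $\cK$ be a stable set of objects in a stable, right proper, combinatorial model category $\cM$. The cellularization $\cK\cell\cM$ exists by \cite[2.6]{CI} and \cite[5.13]{Bar}. It has the same fibrations as $\cM$, and its weak equivalences are the maps inverted by $[A,-]$ for all $A\in\cK$. Cofibrant replacement identifies its homotopy category with $\Loc(\cK)$. The following is the formal part of the Cellularization Principle \cite{GScell}.

\begin{lemma}\label{lem:cell}
Let $F:\cM\to\cN$ be a left Quillen functor between such model categories. Then $F:\cK\cell\cM\to F\cK\cell\cN$ is left Quillen. It is a Quillen equivalence if and only if $[A,X]\to[FA,FX]$ is bijective for all $A\in\cK$ and $X\in\Loc(\cK)$.
\end{lemma}

\begin{proof}
By adjunction, the right adjoint takes $F\cK$-cellular equivalences between fibrant objects to $\cK$-cellular equivalences. The first statement follows by \cite[3.3.18]{Hi}. The derived functor is the restriction $F:\Loc(\cK)\to\Loc(F\cK)$, so the condition is necessary.

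Suppose the condition holds. For fixed $X\in\Loc(\cK)$, the objects $A$ for which $[A,X]_*\to[FA,FX]_*$ is bijective form a localizing subcategory containing $\cK$. So the restriction is fully faithful. Its essential image is then a localizing subcategory containing $F\cK$, and hence is all of $\Loc(F\cK)$.
\end{proof}

\end{document}
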